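\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\kk}{\widetilde{k}}
\newcommand{\of}{\subseteq}
\newcommand{\wo}{\setminus}
\DeclareMathOperator{\KL}{KL}

\title{Many cliques with few hyperedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirsch and Radcliffe showed that, for graphs with $m$ edges and maximum degree at most $r$, the total number of cliques is maximized by disjoint copies of $K_{r+1}$ together with one colex graph. Chakraborti and Chen then proved this for each clique size separately. We extend both theorems to $s$-uniform hypergraphs. If every vertex has at most $r$ neighbors, we determine the maximum number of $t$-cliques for all $s$, $t$, $m$ and $r$. This gives a Kruskal--Katona theorem for simplicial complexes of bounded degree. Under the weaker hypothesis that every vertex lies in at most $\binom{r}{s-1}$ edges, we prove the same exact bound for all $m$ and $r$ when $t\ge t_0(s)$, and we determine the maximum total number of cliques for all $m$ when $r\ge r_0(s)$.
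\end{abstract}

\section{Introduction}

A graph of maximum degree $r$ is richest in cliques when it is assembled from copies of $K_{r+1}$. Double counting proves this if the available vertices or edges divide evenly among such copies, so the difficulty in this subject lies in the remainder. For a fixed number of vertices, Cutler and Radcliffe \cite{CR14} found the maximum total number of cliques. Chase \cite{C20}, completing work of Gan, Loh, and Sudakov \cite{GLS15}, did the same for each clique size $t\ge3$.

For a fixed number of edges the remainder is governed by the colex order, in which $A$ precedes $B$ if $\max(A\triangle B)\in B$. We set up our notation for \emph{$s$-graphs}, that is, finite families of $s$-sets, called edges. A \emph{clique} of an $s$-graph $H$ is a set of at least $s$ vertices all of whose $s$-subsets are edges. We write $k_t(H)$ for the number of cliques of size $t$, and $\kk(H)=\sum_{t\ge s}k_t(H)$. Let $\cC_s(m)$ consist of the first $m$ $s$-sets of positive integers in colex order, and put $\kappa_{s,t}(m)=k_t(\cC_s(m))$.

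\begin{theorem}[Kruskal \cite{K63}, Katona \cite{K68}]\label{thm:kk}
An $s$-graph with $m$ edges has at most $\kappa_{s,t}(m)$ cliques of size $t$.
\end{theorem}

Let $m=a\binom{r+1}2+b$ with $0\le b<\binom{r+1}2$. The main theorem of Kirsch and Radcliffe \cite{KR21} says that $aK_{r+1}\cup\cC_2(b)$ maximizes $\kk$ among graphs with $m$ edges and maximum degree at most $r$. The refinement that they conjectured was proved soon afterwards.

\begin{theorem}[Chakraborti and Chen \cite{CC21}]\label{thm:cc}
Let $3\le t\le r+1$. A graph $G$ with $m$ edges and $\Delta(G)\le r$ satisfies $k_t(G)\le k_t(aK_{r+1}\cup\cC_2(b))$. If equality holds, then $G$ contains $aK_{r+1}$.
\end{theorem}

Kirsch and Radcliffe \cite[Questions 2 and 3]{KR23} went on to ask what happens for $s$-graphs, and what happens when the fixed quantity is the number of cliques of some size other than $2$. Write $\Delta(H)$ for the largest number of edges through a vertex of $H$. For this notion of degree their bound is as follows.

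\begin{theorem}[\cite{KR23}]\label{thm:kr}
If $H$ is an $s$-graph with $m$ edges and $\Delta(H)\le\binom r{s-1}$, then $k_t(H)\le m\binom{r+1}t\big/\binom{r+1}s$ for every $t\ge s$.
\end{theorem}

This is sharp when $\binom{r+1}s$ divides $m$. For $s\ge3$ it is the best earlier bound that we know of, and it takes no account of the remainder.

\subsection{Main Result}

Let $K^{(s)}_{r+1}$ be the complete $s$-graph on $r+1$ vertices. For $m=a\binom{r+1}s+b$ with $0\le b<\binom{r+1}s$, define
\[
 \cE_s(m,r)=aK^{(s)}_{r+1}\cup\cC_s(b),\qquad
 g_{s,t}(m,r)=k_t(\cE_s(m,r))=a\binom{r+1}t+\kappa_{s,t}(b).
\]
Unions of $s$-graphs are always vertex-disjoint. Two distinct vertices are \emph{neighbors} if some edge contains both.

\begin{main}
For each $s\ge2$ there are constants $t_0(s)$ and $r_0(s)$ for which the following holds. Let $s<t\le r+1$, and let $H$ be an $s$-graph with $m=a\binom{r+1}s+b$ edges, where $0\le b<\binom{r+1}s$. Suppose that either
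\begin{enumerate}
\item[(A)] every vertex of $H$ has at most $r$ neighbors, or
\item[(B)] $\Delta(H)\le\binom r{s-1}$ and $t\ge t_0(s)$.
\end{enumerate}
Then
\[
 k_t(H)\le k_t\bigl(aK^{(s)}_{r+1}\cup\cC_s(b)\bigr),
\]
with equality if and only if $H=aK^{(s)}_{r+1}\cup H'$ for some $H'$ with $k_t(H')=k_t(\cC_s(b))$.

The same conclusions hold with $\kk$ in place of $k_t$ under (A), and also whenever $\Delta(H)\le\binom r{s-1}$ and $r\ge r_0(s)$.
\end{main}

The bounds of \cite{KR21} and \cite{CC21} are the case $s=2$ of (A). If every component of $H$ has at most $r+1$ vertices, then (A) reduces to known inequalities for $\kappa_{s,t}$; see Frohmader \cite[Section 3]{F10}.

Part (A) has new consequences for ordinary graphs and for simplicial complexes.

\begin{cor}\label{cor:graphs}
Let $2\le s<t\le r+1$. A graph $G$ with $\Delta(G)\le r$ and $k_s(G)=m$ has $k_t(G)\le g_{s,t}(m,r)$. This bound is attained whenever $b=\binom cs+\binom d{s-1}$ with $0\le d<c\le r$, and for every $m$ it is attained to within $\binom{r-1}{t-2}$.
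\end{cor}

\begin{cor}\label{cor:complexes}
Let $f_2,\dots,f_{r+1}$ be nonnegative integers. There is a simplicial complex whose graph has maximum degree at most $r$, and which has $f_s$ faces of size $s$ for each $2\le s\le r+1$, if and only if $f_{s+1}\le g_{s,s+1}(f_s,r)$ for all $2\le s\le r$.
\end{cor}

We prove (A) by shifting, along the lines of Frankl's proof \cite{F84} of Theorem~\ref{thm:kk}. Shifting does not preserve the hypothesis. However, if we always shift towards the same vertex, then only that vertex can violate it, and deleting that vertex lowers $r$ by one. This lets us induct down to Theorem~\ref{thm:cc}. For (B) we adapt the colex folding of \cite{KR21}. We locate an almost complete piece of $H$, and show that replacing the edges that meet it by a separate colex or complete $s$-graph loses no cliques.

Section~\ref{sec:colex} collects facts about the colex order, and Section~\ref{sec:shifting} proves (A) and the two corollaries. Section~\ref{sec:clusters} finds the almost complete piece, Section~\ref{sec:folding} counts the cliques that meet it, and Section~\ref{sec:proof} completes the proof. We have not been able to remove the restriction $t\ge t_0(s)$ from (B), and we discuss it in Section~\ref{sec:open}.

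\section{Colex Hypergraphs}\label{sec:colex}

The \emph{link} of a vertex $v$ is $\{e-v: v\in e\in H\}$, and its size is the degree $d(v)$. The \emph{$\ell$-shadow} of a family consists of the $\ell$-subsets of its members. We use Lov\'asz's form of Theorem~\ref{thm:kk} \cite[Exercise 13.31]{L93}: a family of $\binom yk$ sets of size $k$, where $y\ge k$ is real, has an $\ell$-shadow of size at least $\binom y\ell$.

Take a sequence of disjoint copies of $\{1,\dots,r+1\}$, called \emph{blocks}. Order the $s$-subsets of blocks first by block and then by colex. Then $\cE_s(m,r)$ is the initial segment of length $m$.

The last $s$-subset of a set $T$ consists of its $s$ largest elements, so $T$ is a clique of an initial segment exactly when that subset is an edge. The map from $T$ to that subset weakly preserves the order. Hence \emph{the $t$-cliques of an initial segment form an initial segment}. This applies to both $\cE_s(m,r)$ and $\cC_s(m)$. In particular $\kappa_{s,u}=\kappa_{t,u}\circ\kappa_{s,t}$ for $s\le t\le u$. Both $\kappa_{s,t}(m)$ and $g_{s,t}(m,r)$ are nondecreasing in $m$.

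\begin{lemma}\label{lem:split}
Let $2\le s\le r$. Suppose that $m^+$ edges of $\cE_s(m,r)$ contain the vertex $1$ of their block and that $m^-$ do not. Then
\begin{enumerate}
\item $g_{s,t}(m,r)=g_{s,t}(m^-,r-1)+g_{s,t-1}(m^-,r-1)$ for all $t>s$;
\item $g_{s-1,s}(m^+-1,r-1)\le m^-$ if $m^+\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges avoiding the vertices $1$ form $\cE_s(m^-,r-1)$, and the links of those vertices together form $\cE_{s-1}(m^+,r-1)$. A set $T\ni1$ of size greater than $s$ is a clique exactly when $T-1$ is. This proves the first statement.

For the second, let $e$ be the last edge containing a vertex $1$. Let $A$ be an $s$-clique of $\cE_{s-1}(m^+-1,r-1)$, and put $A'=A-\min A$. Then $A'+1$ strictly precedes $e$. The sets after $A'+1$, up to and including $A$, are the sets $A'+j$ with $1<j\le\min A$, and none of them is $e$. So $A$ precedes $e$, and is one of the $m^-$ edges avoiding $1$.
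\end{proof}

\begin{lemma}\label{lem:cone}
For $t>s\ge2$ and $M,d\ge0$,
\[
 \kappa_{s,t}(M+d)\ge\kappa_{s,t}(M)+\min\{\kappa_{s-1,t-1}(d),\,\kappa_{s,t-1}(M)\}.
\]
If $M\ge\binom xs$ and $d\le\binom x{s-1}$ for an integer $x\ge s$, then the minimum equals $\kappa_{s-1,t-1}(d)$.
\end{lemma}

\begin{proof}
Add to $\cC_s(M)$ a new vertex with link $\cC_{s-1}(d)$. The new $t$-cliques correspond to the common $(t-1)$-cliques of $\cC_s(M)$ and $\cC_{s-1}(d)$, which form the intersection of two initial segments. Now apply Theorem~\ref{thm:kk}. For the last assertion, note that $\kappa_{s-1,t-1}(d)\le\binom x{t-1}\le\kappa_{s,t-1}(M)$.
\end{proof}

\section{Shifting}\label{sec:shifting}

\begin{definition}
Fix a vertex $v$. For $u\ne v$, the \emph{shift} $S_u(H)$ is obtained from $H$ by replacing each edge $e$ having $u\in e$ and $v\notin e$ with $e-u+v$, unless $e-u+v$ is already an edge of $H$.
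\end{definition}

A shift preserves the number of edges, and the shadow of a shifted family is contained in the shift of its shadow \cite{F84}. Applying this to the family of $t$-cliques gives $k_t(S_u(H))\ge k_t(H)$.

\begin{lemma}\label{lem:shift}
Let $3\le s\le r$, and let $H$ be an $s$-graph in which every vertex other than $v$ has at most $r$ neighbors. Then $S_u(H)$ has the same property. Moreover, if $S_u(H)$ has a clique of size $r+1$, then so does $H$.
\end{lemma}

\begin{proof}
The vertex $u$ lies in no new edge. A vertex $w\notin\{u,v\}$ can gain no neighbor other than $v$. If it does gain $v$, then some edge of $H$ contains $u$ and $w$, and none contains $v$ and $w$. In that case every edge through $u$ and $w$ is moved, so $w$ loses the neighbor $u$. This proves the first assertion.

Let $Q$ be an $(r+1)$-clique of $S_u(H)$. Every new edge contains $v$ and avoids $u$, so if $v\notin Q$ then $Q$ is a clique of $H$. The same is true if $u,v\in Q$: for an $s$-set $e\of Q-u$ containing $v$, the edge $e-v+u$ was not moved, and so $e\in H$.

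Suppose then that $v\in Q$ and $u\notin Q$. The set $Q'=Q-v$ is a clique of $H$, and for each $(s-1)$-set $\sigma\of Q'$ at least one of $\sigma+u$ and $\sigma+v$ is in $H$. Each vertex of $Q'$ has $r-1$ neighbors in $Q'$, and hence is a neighbor in $H$ of exactly one of $u$ and $v$. As $s\ge3$, any two vertices of $Q'$ lie in a common $\sigma$. So all of them are neighbors of the same $z\in\{u,v\}$, and $Q'+z$ is a clique of $H$.
\end{proof}

\begin{theorem}\label{thm:A}
Let $2\le s<t\le r+1$, and let $H$ be an $s$-graph with $m$ edges in which every vertex has at most $r$ neighbors. Then $k_t(H)\le g_{s,t}(m,r)$. If equality holds and $m\ge\binom{r+1}s$, then $H$ has a clique of size $r+1$.
\end{theorem}

\begin{proof}
We use induction on $r$, for all $s$ and $t$ at once. The case $s=2$ is Theorem~\ref{thm:cc}. The case $t=r+1$ is clear, because every $(r+1)$-clique is a component. So let $3\le s<t\le r$.

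Fix $v$ and apply shifts $S_u$ until none of them has any effect. This terminates, since each effective shift increases $d(v)$. Call the result $H^*$. Let $H_0$ consist of its edges avoiding $v$, and let $H_1$ be the link of $v$ in $H^*$. Since no shift changes $H^*$, the $(s-1)$-shadow $\partial H_0$ is contained in $H_1$.

It follows that every vertex in an edge of $H_0$ is a neighbor of $v$. By Lemma~\ref{lem:shift}, each vertex therefore has at most $r-1$ neighbors in $H_0$, and so also in $\partial H_0$. The edges of $H_0$ are $s$-cliques of $\partial H_0$, so by induction
\[
 |H_0|\le g_{s-1,s}(|H_1|,r-1).
\]
If $|H_0|>m^-$, then $|H_1|\le m^+-1$, and this inequality contradicts Lemma~\ref{lem:split}. Hence $|H_0|\le m^-$. Using induction and Lemma~\ref{lem:split} again,
\begin{align*}
 k_t(H)\le k_t(H^*)&\le k_t(H_0)+k_{t-1}(H_0)\\
 &\le g_{s,t}(m^-,r-1)+g_{s,t-1}(m^-,r-1)=g_{s,t}(m,r).
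\end{align*}

Suppose that equality holds and $m\ge\binom{r+1}s$. Then
\[
 k_t(H_0)=g_{s,t}(|H_0|,r-1)=g_{s,t}(m^-,r-1)\ge\binom rt.
\]
Since $t\le r$, this forces $|H_0|\ge\binom rs$. By induction $H_0$ has an $r$-clique, which together with $v$ forms an $(r+1)$-clique of $H^*$. Undoing the shifts one at a time, Lemma~\ref{lem:shift} gives an $(r+1)$-clique in $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
For the bound, apply Theorem~\ref{thm:A} to the $s$-graph of $s$-cliques of $G$. For the construction, take the largest $j<\binom{r+1}2$ with $\kappa_{2,s}(j)\le b$, and add disjoint copies of $K_s$ to $aK_{r+1}\cup\cC_2(j)$ until there are $m$ cliques of size $s$. We have
\[
 \kappa_{2,t}(j)\le\kappa_{s,t}(b)\le\kappa_{2,t}(j+1)\le\kappa_{2,t}(j)+\binom{r-1}{t-2}.
\]
If $b=\binom cs+\binom d{s-1}=\kappa_{2,s}\bigl(\binom c2+d\bigr)$, then $\kappa_{2,s}(j)=b$ and the first inequality is an equality.
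\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complexes}]
Faces of size $s+1$ are cliques in the $s$-graph of faces of size $s$, so the conditions are necessary by Theorem~\ref{thm:A}. If they hold, then every member of $\cE_{s+1}(f_{s+1},r)$ is a clique of $\cE_s(f_s,r)$, taken on the same blocks. These initial segments therefore generate the required complex.
\end{proof}

\section{Clusters}\label{sec:clusters}

In this section and the next, $s\ge3$ is fixed, and we write
\[
 n=r+1,\qquad N=\binom ns,\qquad D=\binom r{s-1},\qquad L=s^4,\qquad \eta=\frac1{8\binom Ls}.
\]
Note that $sN=nD$. Throughout, $H$ is an $s$-graph with $m>0$ edges and $\Delta(H)\le D$, to which we may add isolated vertices. A vertex may now have far more than $r$ neighbors, so neighborhoods no longer show us where the dense pieces are. We find one by stability instead.

\begin{theorem}[Keevash {\cite[Theorem 2]{Kee08}}]\label{thm:keevash}
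For all $\varepsilon>0$ and $s$ there is $\delta>0$ such that the following holds. If an $s$-graph has $\binom xs$ edges and more than $(1-\delta)\binom x{s+1}$ cliques of size $s+1$, then some set of $\lceil x\rceil$ vertices contains all but at most $\varepsilon\binom xs$ of its edges.
\end{theorem}

\begin{lemma}\label{lem:dense}
For every $\varepsilon>0$ there is $t_1=t_1(s,\varepsilon)$ with the following property. If $t_1\le t\le n$ and $k_t(H)\ge\frac m{4N}\binom nt$, then some set $W$ of $n$ vertices contains at least $(1-\varepsilon)N$ edges.
\end{lemma}

\begin{proof}
Let $k_t(v)$ count the $t$-cliques through $v$. The hypothesis says that $\sum_vk_t(v)\ge\frac1{4D}\binom r{t-1}\sum_vd(v)$. So some $v$ has $k_t(v)\ge\frac{d(v)}{4D}\binom r{t-1}>0$. Write $k_t(v)=\binom y{t-1}$ with $y\ge t-1$. By Lov\'asz's bound $d(v)\ge\binom y{s-1}$, so $y\le r$ and
\[
 \frac14\le\frac{\binom y{t-1}\big/\binom y{s-1}}{\binom r{t-1}\big/\binom r{s-1}}
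 =\prod_{i=s-1}^{t-2}\frac{y-i}{r-i}\le\Bigl(\frac yr\Bigr)^{t-s}.
\]
Thus $y/r\to1$ as $t\to\infty$, uniformly in $r$ and $H$.

Let $J$ consist of the edges $e\not\ni v$ for which $e+v$ is a clique. These are $s$-cliques of the link of $v$, so $|J|\le\binom rs$. For each $t$-clique $T\ni v$, the set $T-v$ is a clique of $J$. Lov\'asz's bound therefore gives $|J|\ge\binom ys$ and $k_{s+1}(J)\ge\binom y{s+1}$. For large $t$, Theorem~\ref{thm:keevash} applied to $J$ with $\varepsilon/2$ gives a set of at most $r$ vertices containing at least $(1-\varepsilon/2)\binom ys\ge(1-\varepsilon)N$ edges.
\end{proof}

For a vertex $z$ and a set $X$, let $d_X(z)$ be the number of edges $e\ni z$ with $e-z\of X$.

\begin{definition}
Suppose that $|W|=n$ and $|H[W]|\ge(1-\varepsilon)N$. The \emph{cluster} at $W$ is
\[
 U=\{z\in V(H): d_W(z)\ge(1-\eta)D\}.
\]
An edge or clique is \emph{blue} if it meets both $U$ and its complement. Let $B$ be the set of blue edges, and let $\beta(z)$ be the number of them containing $z$. Enlarge $U$ to a set $\widehat U$ of size $\nu=\max\{|U|,n\}$ by adding new isolated vertices. The $s$-subsets of $\widehat U$ that are not edges are \emph{red}, and $R$ is the set of red sets.
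\end{definition}

The colors are borrowed from \cite{KR21}, although the clusters there are defined differently. Until the end of Section~\ref{sec:folding} we assume that $\varepsilon$ is small and $n$ is large in terms of $s$. The notation $o(\cdot)$ refers to $\varepsilon\to0$ and $n\to\infty$, at a rate depending only on $s$.

\begin{lemma}\label{lem:cluster}
The cluster $U$ has the following properties.
\begin{enumerate}
\item $|U|=(1+o(1))n$ and $|H[U]|=(1+o(1))N$.
\item $d_U(u)\ge(1-2\eta)D$ for $u\in U$, and $d_U(w)\le(1-\eta/2)D$ for $w\notin U$.
\item $|B|\le\sum_{u\in U}\beta(u)\le s|R|=o(nD)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sum_{z\in W}(D-d_W(z))\le\varepsilon nD$. Hence $|W\wo U|\le\varepsilon n/\eta$, and at most $\varepsilon nD$ edges meet $W$ without lying in it. Each $z\in U\wo W$ is the only vertex outside $W$ in at least $(1-\eta)D$ of these edges, so $|U\wo W|\le2\varepsilon n$. Thus $|U\triangle W|=o(n)$, and so $|d_U(z)-d_W(z)|=o(D)$ for every $z$. The first two statements follow. For the third,
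\[
 \sum_{u\in U}\beta(u)\le|U|D-s|H[U]|\le s\binom\nu s-s|H[U]|=s|R|.\qedhere
\]
\end{proof}

\section{Folding}\label{sec:folding}

We now compare the number of cliques meeting $U$ with the number in a complete or colex $s$-graph.

\subsection{Blue cliques}

Our first bound holds for any bipartition of the vertices and any clique size. For graphs the corresponding bound is $\binom{|B|}{t-1}$, which was proved in \cite{KR21} using spanning trees.

\begin{prop}\label{prop:blue}
For every $t>s$ there are at most $\kappa_{s-1,t-1}(|B|)$ blue $t$-cliques.
\end{prop}

\begin{proof}
Call a set \emph{crossing} if it meets both $U$ and its complement. For a family $F$ of crossing $j$-sets, where $j\ge3$, let $X(F)$ be the family of crossing $(j+1)$-sets all of whose crossing $j$-subsets are in $F$. It is enough to show that $|X(F)|\le\kappa_{j-1,j}(|F|)$, since we can then apply this to the blue $j$-cliques for $j=s,\dots,t-1$ in turn.

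We use induction on $|F|$, the case $F=\emptyset$ being clear. Choose $u\in U$ and $w\notin U$ lying in a common member of $F$. Suppose that $d$ members contain both, and let $F'$ be the family of the other members. The sets in $X(F)$ that do not contain both $u$ and $w$ lie in $X(F')$, so there are at most $\kappa_{j-1,j}(|F'|)$ of them.

Now let $T\in X(F)$ contain $u$ and $w$. Then $T-u-w$ is a $(j-1)$-clique in the $(j-2)$-graph $\{e-u-w: u,w\in e\in F\}$, which has $d$ edges. Also, at least one of $T-u$ and $T-w$ is crossing. It lies in $F'$ and determines $T$. So there are at most $\min\{\kappa_{j-2,j-1}(d),|F'|\}$ such sets $T$, and Lemma~\ref{lem:cone} completes the induction.
\end{proof}

When $B$ is large we need a bound that is linear in $|B|$. For real $x\ge0$ define
\[
 \phi_t(x)=\frac{(s-1)!}{(t-1)!}\prod_{i=0}^{t-s-1}\max\{x-i,0\}.
\]
This function is nondecreasing, and $\phi_t(\theta x)\le\theta^{t-s}\phi_t(x)$ for $0\le\theta\le1$. For integers $x\ge s-1$ we have $\binom x{t-1}=\binom x{s-1}\phi_t(x-s+1)$.

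\begin{lemma}\label{lem:entropy}
Given $0<\gamma_0<p\le1$, there is $\lambda=\lambda(s,p,\gamma_0)<1$ such that the following holds whenever $t$ is large in terms of $s,p,\gamma_0$ and $r\ge t-1$. Let $\cA$ be a family of $(t-1)$-sets whose $(s-1)$-shadow has size at most $D$. Let $\cG$ be a family of at most $\gamma_0D$ sets of size $s-1$ that includes at least a fraction $p$ of the $(s-1)$-subsets of each member of $\cA$. Then $|\cA|\le|\cG|\,\phi_t(\lambda r)$.
\end{lemma}

\begin{proof}
Assume that $\cA\ne\emptyset$, and put $\gamma=|\cG|/D$. Let $(X_1,\dots,X_{t-1})$ be a uniformly random ordering of a uniformly random member of $\cA$. Writing $\mathbf H$ for entropy with natural logarithms, set $z_i=\exp\mathbf H(X_i\mid X_1,\dots,X_{i-1})$. Then $z_i\ge1$ and $\prod_iz_i=(t-1)!\,|\cA|$.

We use the inequality $z_{i+1}\le z_i-1$ of Chao and Yu \cite{CY24}. To see it, let $Z$ be $X_i$ with probability $q=1/(1+z_{i+1})$ and $X_{i+1}$ otherwise. Since $X_i\ne X_{i+1}$,
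\begin{align*}
 \log z_i=\mathbf H(Z\mid X_1,\dots,X_{i-1})&\ge\mathbf H(Z\mid X_1,\dots,X_i)\\
 &=q\log\frac1q+(1-q)\log\frac{z_{i+1}}{1-q}=\log(1+z_{i+1}).
\end{align*}

Let $\KL(p,\gamma)=p\log\frac p\gamma+(1-p)\log\frac{1-p}{1-\gamma}$. The set $\{X_1,\dots,X_{s-1}\}$ takes at most $D$ values. Some number $\gamma'D\le\gamma D$ of these lie in $\cG$, and they have total probability $p'\ge p$. So the entropy of this set is at most $\log D-\KL(p',\gamma')\le\log D-\KL(p,\gamma)$.

The ratio $\KL(p,\gamma)/\log(1/\gamma)$ is positive and continuous on $(0,\gamma_0]$, and tends to $p$ as $\gamma\to0$. It is therefore at least $c(s-1)$ for some $c=c(s,p,\gamma_0)>0$. Hence
\[
 z_1\cdots z_{s-1}\le(s-1)!\,D\,\gamma^{c(s-1)}\le(\gamma^cr)^{s-1},
\]
and so $z_{s-1}\le\gamma^cr$. Thus $z_{s-1+i}\le\gamma^cr-i$ for $1\le i\le t-s$, which gives $|\cA|\le D\,\phi_t(\gamma^cr)$. Take $\lambda=\gamma_0^{c/2}$. Once $c(t-s)\ge2$ we have $\phi_t(\gamma^cr)\le\gamma^{c(t-s)/2}\phi_t(\lambda r)\le\gamma\,\phi_t(\lambda r)$.
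\end{proof}

\begin{lemma}\label{lem:blue}
There are $t_2=t_2(s)$ and an integer $x$, with $r/2\le x\le r$ and $\binom xs\le|H[U]|$, such that for $t_2\le t\le n$ the number of blue $t$-cliques is at most
\[
 \frac{|B|}{4t}\binom x{t-1}\Big/\binom x{s-1}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\eta/(4s)$, and call $u\in U$ \emph{light} if $\beta(u)\le\delta D/2$. By Lemma~\ref{lem:cluster}, all but $o(n)$ vertices of $U$ are light. We assign each blue $t$-clique $T$ to one of its vertices $z$, and apply Lemma~\ref{lem:entropy} to the family of sets $T-z$ with $T$ assigned to $z$. Its $(s-1)$-shadow lies in the link of $z$, so has size at most $D$. There are three cases.
\begin{enumerate}
\item If $|T\wo U|\le\delta(t-1)$, assign $T$ to some $z\in T\wo U$. Let $\cG$ consist of the sets in the link of $z$ that lie in $U$. Then $|\cG|=d_U(z)\le\beta(z)$. At least a fraction $1-(s-1)\delta$ of the $(s-1)$-subsets of $T-z$ lie in $U$, so we may take $p=1-\eta/4$ and $\gamma_0=1-\eta/2$.
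\item Otherwise, if $T$ has a light vertex $z$, assign $T$ to it. Let $\cG$ be the link of $z$ in $B$. Then $|\cG|=\beta(z)$, and we may take $p=\delta$ and $\gamma_0=\delta/2$.
\item Otherwise, assign $T$ to some $z\in T\cap U$. Let $\cG$ consist of the sets in the link of $z$ that have no light vertex. Since $z$ is not light, $|\cG|\le\beta(z)+o(D)\le2\beta(z)\le4\eta D$. We may take $p=1$ and $\gamma_0=1/2$.
\end{enumerate}
Each vertex is used in at most one case. Let $\lambda<1$ be the largest of the three constants supplied by Lemma~\ref{lem:entropy}; it depends only on $s$. For large $t$ the number of blue $t$-cliques is at most $\sum_z2\beta(z)\phi_t(\lambda r)=2s|B|\phi_t(\lambda r)$.

Put $\mu=(1+\lambda)/2$ and $x=\lceil\mu r\rceil+s-1$. Then $r/2\le x\le r$, and $\binom xs\le|H[U]|$ by Lemma~\ref{lem:cluster}. Finally, for large $t$,
\[
 2s\,\phi_t(\lambda r)\le2s(\lambda/\mu)^{t-s}\phi_t(x-s+1)\le\frac1{4t}\phi_t(x-s+1).\qedhere
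\]
\end{proof}

\subsection{Red sets}

A cluster may have more than $n$ vertices. The next lemma shows that the red sets forced by the degree bound cost more cliques than the extra vertices provide.

\begin{lemma}\label{lem:red}
For $L\le t\le n$ we have $k_t(H[U])\le\bigl(1-\frac{|R|}{2N}\bigr)\binom nt$.
\end{lemma}

\begin{proof}
Let $\alpha=|R|/\binom\nu s$, so that $|R|/(2N)\le\alpha=o(1)$. We show that $k_t(H[U])\le(1-\alpha)\binom nt$. If $\nu=n$ this holds because a random $t$-subset of $\widehat U$ contains a red set with probability at least $\alpha$.

Suppose that $\nu=|U|>n$. The degree bound gives $1-\alpha\le D/\binom{\nu-1}{s-1}\le(n/\nu)^2$, where we use $s\ge3$. Hence $\nu/n\le1+(\frac12+o(1))\alpha$, and
\begin{equation}\label{eq:size}
 \binom\nu L\le\Bigl(1+\bigl(\tfrac12+o(1)\bigr)L\alpha\Bigr)\binom nL.
\end{equation}

Let $T$ be a random $L$-subset of $U$. Call a red set $e\of T$ \emph{central} if every red subset of $T$ shares at least two vertices with $e$. By Lemma~\ref{lem:cluster}, at most a fraction $3\eta$ of the $s$-subsets of $U$ through any vertex are red. So a random $s$-subset of $U$ with a prescribed intersection with $e$, of size at most one, is red with probability at most $4\eta$. Given that a red set $e$ lies in $T$, it is therefore central with probability at least $1-4\eta\binom Ls=\frac12$.

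The expected number of central sets is thus at least $\frac\alpha2\binom Ls$. If $T$ has a central set, then it has at most $\binom s2\binom{L-2}{s-2}$ red subsets in all. Hence $T$ contains a red set with probability at least
\[
 \frac{\alpha\binom Ls}{2\binom s2\binom{L-2}{s-2}}=\frac{\alpha L(L-1)}{s^2(s-1)^2}\ge L\alpha.
\]
With \eqref{eq:size}, this gives $k_L(H[U])\le(1-L\alpha)\binom\nu L\le(1-\alpha)\binom nL$.

If $k_t(H[U])>0$, write it as $\binom yt$ with $y\ge t$. Lov\'asz's bound gives $\binom yL\le k_L(H[U])$. So $y\le n$, and $\binom yt/\binom nt\le\binom yL/\binom nL\le1-\alpha$.
\end{proof}

\subsection{Replacing a cluster}

\begin{theorem}\label{thm:fold}
Let $p$ be the number of edges meeting $U$, and let $\tau_t$ be the number of $t$-cliques meeting $U$. Let $x$ and $t_2$ be as in Lemma~\ref{lem:blue}, and put $t_3=\max\{t_2,L\}$.
\begin{enumerate}
\item For $t_3\le t\le n$ we have $\tau_t\le\bigl(1-\frac{|R|}{4N}\bigr)\binom nt$.
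\item If $|B|\le\binom x{s-1}$, then $\tau_t\le\kappa_{s,t}(p)$ for all $t\ge s$.
\item If $|B|>\binom x{s-1}$, then $\tau_t\le\kappa_{s,t}(p)-\frac12\binom x{t-1}$ for $t_3\le t\le n$.
\end{enumerate}
\end{theorem}

\begin{proof}
A clique meeting $U$ either lies in $U$ or is blue. We have $|B|\le s|R|$ and
\[
 \binom x{t-1}\Big/\binom x{s-1}\le\frac1D\binom r{t-1}=\frac t{sN}\binom nt.
\]
So by Lemma~\ref{lem:blue} there are at most $\frac{|R|}{4N}\binom nt$ blue $t$-cliques. Adding the bound of Lemma~\ref{lem:red} proves the first statement.

Let $M=|H[U]|$. Then $M\ge\binom xs$, $p=M+|B|$, and $k_t(H[U])\le\kappa_{s,t}(M)$. The second statement is trivial for $t=s$, and for $t>s$ it follows from Proposition~\ref{prop:blue} and Lemma~\ref{lem:cone}.

For the third, let $j=\bigl\lfloor|B|/\binom x{s-1}\bigr\rfloor\ge1$. Applying Lemma~\ref{lem:cone} $j$ times gives $\kappa_{s,t}(p)\ge\kappa_{s,t}(M)+j\binom x{t-1}$. Since $|B|\le2j\binom x{s-1}$, Lemma~\ref{lem:blue} allows at most $\frac j2\binom x{t-1}$ blue $t$-cliques.
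\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}
Let $\Phi$ be $k_t$ or $\kk$, as appropriate. Write $K=K^{(s)}_{r+1}$, $N=\binom{r+1}s$, and $g(m)=\Phi(\cE_s(m,r))$. We use induction on $m$. For $m<N$ the result is Theorem~\ref{thm:kk}. For $m\ge N$ it suffices to prove that
\begin{equation}\label{eq:goal}
 \Phi(H)\ge g(m)\quad\Longrightarrow\quad H\text{ contains }K.
\end{equation}
Indeed, under either hypothesis a copy of $K$ is a component, and $g(m)=\Phi(K)+g(m-N)$. So we may delete it and obtain both the bound and the case of equality by induction.

Under (A), implication \eqref{eq:goal} follows from Theorem~\ref{thm:A}. Here $\kk(H)\ge g(m)$ forces equality for every clique size. This also covers (B) when $s=2$.

Now let $s\ge3$ and $\Delta(H)\le D$. Fix $\varepsilon=\varepsilon(s)$ small enough for Sections~\ref{sec:clusters} and~\ref{sec:folding}. Choose $t_0\ge\max\{t_1(s,\varepsilon),t_3\}$ so that every $n\ge t_0$ is large enough for those sections, and then choose $r_0$ large in terms of $s$ and $t_0$. Suppose that $\Phi(H)\ge g(m)$, so that $\Phi(H)\ge a\Phi(K)\ge\frac m{2N}\Phi(K)$.

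We claim that $k_j(H)\ge\frac m{4N}\binom nj$ for some $t_0\le j\le n$. For $\Phi=k_t$ take $j=t$. If the claim failed for $\Phi=\kk$, then Theorem~\ref{thm:kr} would give
\[
 \kk(H)\le\frac mN\Bigl(\frac14\kk(K)+\sum_{j<t_0}\binom nj\Bigr)<\frac m{2N}\kk(K),
\]
a contradiction. So Lemma~\ref{lem:dense} provides a cluster $U$. If $R=\emptyset$ then $H$ contains $K$, so assume that $|R|\ge1$.

Let $p\ge1$ be the number of edges meeting $U$, and let $\Phi_U$ be the contribution to $\Phi(H)$ of the cliques meeting $U$. Then
\begin{equation}\label{eq:two}
 \Phi_U<\Phi(K)\qquad\text{and}\qquad\Phi_U\le\Phi(\cC_s(p)).
\end{equation}
For $\Phi=k_t$ this is immediate from Theorem~\ref{thm:fold}. For $\Phi=\kk$ we sum that theorem over clique sizes. Its second part covers all sizes. Its first and third parts, summed over sizes $j\ge t_0$, save at least $\frac1{4N}\sum_{j\ge t_0}\binom nj$ and $\frac12\sum_{j\ge t_0}\binom x{j-1}$ respectively. Both savings are exponential in $r$. The smaller cliques meeting $U$ number at most $|U|\sum_{j<t_0}\binom r{j-1}$, which is polynomial in $r$. So \eqref{eq:two} holds for $r\ge r_0$.

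By induction, $\Phi(H)=\Phi_U+\Phi(H-U)\le\Phi_U+g(m-p)$. If $p\ge N$, this is less than $\Phi(K)+g(m-N)=g(m)$, a contradiction. Hence $p<N$, and the $s$-graph $F=\cC_s(p)\cup\cE_s(m-p,r)$ has $m$ edges and satisfies (A). Therefore
\[
 g(m)\le\Phi(H)\le\Phi(\cC_s(p))+\Phi(H-U)\le\Phi(F)\le g(m),
\]
and equality holds throughout. By \eqref{eq:goal} under (A), $F$ contains $K$, so $m-p\ge N$. Since $\Phi(H-U)=g(m-p)$, the induction hypothesis shows that $H-U$ contains $K$. This proves \eqref{eq:goal}.
\end{proof}

\section{Open Problems}\label{sec:open}

We expect that the lower bounds on $t$ and $r$ in the Main Theorem are unnecessary.

\begin{conj}\label{conj:all}
If $3\le s<t\le r+1$ and $H$ is an $s$-graph with $m$ edges and $\Delta(H)\le\binom r{s-1}$, then $k_t(H)\le g_{s,t}(m,r)$.
\end{conj}

For each $s$, the Main Theorem leaves only finitely many values of $t$ open. It would be enough to treat $t=s+1$ for every $s$, because the $(s+1)$-cliques of $H$ form an $(s+1)$-graph of maximum degree at most $\binom rs$. Our argument needs $t$ to be large both to find a cluster and to bound the cliques that meet it.

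The analogue of Conjecture~\ref{conj:all} for degrees of pairs is false. For even $n$, consider the $3$-graph of triangles in $K_{n+2}$ minus a perfect matching. Each pair lies in at most $n-2$ edges, just as in $K^{(3)}_n$. There are $\binom n3+b$ edges, where $b=n(n-2)/2$, and there are $\binom n4+n(n-2)(2n-11)/24$ cliques of size $4$. For large $n$ this exceeds $\binom n4+\kappa_{3,4}(b)$, since $\kappa_{3,4}(b)=O(n^{8/3})$.

Finally, one may ask for the exact maximum in Corollary~\ref{cor:graphs} for every remainder $b$. For large $r$ this includes the problem of maximizing $k_t(G)$ given $k_s(G)$ with no degree condition, for which Frohmader \cite{F10} obtained partial results.

\end{document}
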